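\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\MOST}{\mathsf{MOST}}
\newcommand{\ZFCm}{\mathsf{ZFC}^-}
\newcommand{\Coll}{\text{-}\mathsf{Collection}}
\newcommand{\Sep}{\text{-}\mathsf{Separation}}
\newcommand{\Found}{\text{-}\mathsf{Foundation}}
\newcommand{\Up}{\mathsf{Up}}

\begin{document}
\title{Overspill and end extensions of\\ countable models of set theory}
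\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which countable models of $\KP+\mathsf{Powerset}+\Delta_0^\PP\Coll$ have, for every recursively enumerable theory that they satisfy, a powerset-preserving end extension that satisfies this theory and has an element containing the whole model. They are the models whose standard ordinals do not form a proper $\Pi_1^\PP$-definable class of ordinals, and the extension can always be chosen topless. The same method settles the corresponding problem for $\Sigma_n$-elementary end extensions. We then construct a countable model of $\MOST+\Pi_1\Coll$ that has no proper powerset-preserving end extension satisfying $\MOST$. This gives negative answers to a question of McKenzie and Enayat and to a question of Enayat, Kaufmann and McKenzie. We also characterise the countable structures that arise as the largest initial segment pointwise fixed by an automorphism of a model of $\MOST$.
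\end{abstract}

\section{Introduction}

Barwise's admissible covers \cite[Appendix]{bar75} make infinitary compactness available over countable models of set theory that need not be well-founded. One consequence is that a countable model of Kripke-Platek set theory, $\KP$, with full \textsf{Foundation} has a proper end extension satisfying any given recursively enumerable (r.e.) theory $S$ that holds in it. Ressayre \cite[Theorem 2.15]{res87} showed that $\Sigma_1\Found$ is enough. McKenzie and Enayat \cite[Theorem 5.3]{me22} proved that for countable models of
\[
\KP+\mathsf{Powerset}+\Delta_0^\PP\Coll+\Sigma_1^\PP\Found
\]
the extension can be made powerset-preserving, with an element that contains the original model. Combining this with theorems of Friedman \cite{fri73} and Gorbow \cite{gor20}, they obtained topless extensions for countable models of $\KP^\PP$ and of $\MOST+\Pi_1\Coll+\Sigma_1^\PP\Found$ \cite[Theorems 5.7 and 5.9]{me22}. More recently, McKenzie \cite[Theorem 4.14]{mck24} obtained proper $\Sigma_n$-elementary end extensions satisfying $S$ for countable models of $\KP+\Pi_n\Coll+\Sigma_{n+1}\Found$.

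Each of these theorems assumes a fragment of \textsf{Foundation} that matches the available \textsf{Collection}. McKenzie and Enayat ask whether, without this assumption, every countable model of $\MOST+\Pi_1\Coll$ has a topless powerset-preserving end extension satisfying the same theory \cite[Question 5.11]{me22}. The motivation comes from the class $\C$ of largest initial segments pointwise fixed by automorphisms of models of $\MOST$. Enayat, Kaufmann and McKenzie showed that the theory of $\C$ is $\MOST+\Pi_1\Coll$, and asked whether every countable model of this theory belongs to $\C$ \cite[Question 5.1]{ekm18}.

Our main results are the following. Theorem \ref{th:main} replaces \textsf{Foundation}, in all of the extension theorems above, by an overspill condition that is both necessary and sufficient. It also allows parameters in $S$ and always yields a topless extension. For example, a countable model of $\MOST$ has a topless powerset-preserving end extension for each r.e.\ theory true in it if and only if it satisfies $\Pi_1\Coll$ and its standard cut is not a proper cut defined by a parameter-free $\Pi_2$-formula (Corollary \ref{co:most}). In Section \ref{sec:negative} we show that overspill can fail, and that no r.e.\ set of $\Pi_3$-sentences can take the place of $\Sigma_1^\PP\Found$. Theorem \ref{th:C} characterises the countable members of $\C$, and Corollary \ref{co:answer} answers both questions in the negative.

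Admissible covers are not used. The positive results come from a Henkin construction in the tradition of \cite{bar75, fri73}, in which consistency is measured by derivations of nonstandard height. There are forerunners in arithmetic. The fullness condition of Wilkie and Paris \cite{wp89} is a consistency criterion for end extendability of the same kind as Theorem \ref{th:criterion}. Adamowicz \cite{ada93} used a consistency statement to obtain a model of collection with no proper end extension satisfying its own axioms. Cornaros and Dimitracopoulos \cite{cd00} constructed a countable model of $\mathrm{B}\Sigma_{n+2}$ with no proper $\Sigma_{n+1}$-elementary end extension satisfying $\mathrm{I}\Sigma_{n+1}$ (see also the introduction of \cite{sun24}). The towers of sets in Section \ref{sec:negative} are a form of Kripke's notion of fulfilment \cite{qui80}.

\section{Background}

We write $\LL$ for the language of set theory. Throughout, $\LL'$ is obtained from $\LL$ by adding finitely many relation symbols, and $\Delta_0(\LL')$, $\Sigma_1(\LL')$, \ldots\ are its L\'evy classes. The Takahashi classes $\Delta_0^\PP$, $\Sigma_1^\PP$, \ldots\ result from also counting $\forall x\subseteq y$ and $\exists x\subseteq y$ as bounded quantifiers. If $a$ is an element of a structure $\M$, then $a^*=\{x\in M\mid \M\models x\in a\}$.

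Let $\M$ be a substructure of $\N$. Then $\N$ is an \emph{end extension} of $\M$, written $\M\subseteq_e\N$, if no element of $M$ acquires new members in $\N$. Such an extension is
\begin{itemize}
\item \emph{powerset-preserving}, written $\M\subseteq_e^\PP\N$, if no element of $M$ acquires new subsets in $\N$;
\item \emph{bounding} if $M\subseteq d^*$ for some $d\in N$;
\item \emph{topless} if $M\neq N$ and, for every $c\in N$ with $c^*\subseteq M$, there is $a\in M$ with $c^*\subseteq a^*$.
\end{itemize}
For powerset-preserving extensions the last clause says that $c\in M$, which is the definition used in \cite{me22}. End extensions preserve $\Delta_0(\LL')$-formulae, and powerset-preserving end extensions preserve $\Delta_0^\PP$-formulae.

Our theories are those of Mathias \cite{mat01}. We write $\mathsf{TCo}$ for the axiom that every set is contained in a transitive set.
\begin{itemize}
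\item $\KP$ consists of \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, $\Delta_0\Sep$, $\Delta_0\Coll$ and $\Pi_1\Found$. It proves $\mathsf{TCo}$.
\item $\KP(\LL')$ is $\KP+\Delta_0(\LL')\Sep+\Delta_0(\LL')\Coll$. No further \textsf{Foundation} is added.
\item $\KP^\PP$ is $\KP+\mathsf{Infinity}+\mathsf{Powerset}+\Delta_0^\PP\Coll+\Pi_1^\PP\Found$.
\item $\mathsf{Mac}$ consists of \textsf{Extensionality}, \textsf{Emptyset}, \textsf{Pair}, \textsf{Union}, \textsf{Powerset}, \textsf{Infinity}, $\mathsf{TCo}$, $\Delta_0\Sep$, \textsf{Set-Foundation} and $\mathsf{AC}$ (every set can be well-ordered).
\item $\MOST$ is $\mathsf{Mac}+\Sigma_1\Sep+\Delta_0\Coll$. It includes $\KP$.
\item $\ZFCm$ is $\mathsf{ZFC}$ without \textsf{Powerset}, formulated with \textsf{Collection} and the above form of $\mathsf{AC}$.
\end{itemize}
As in \cite[I.4]{bar75}, $\KP(\LL')$ proves $\Sigma_1(\LL')\Coll$ and $\Delta_1(\LL')\Sep$, and proves that $\Sigma_1(\LL')$ is closed under bounded quantification. Syntax, and satisfaction in set structures, have their usual $\Delta_1$ formalisations in $\KP$ \cite[III.1]{bar75}, and $\KP$ proves the soundness of first-order logic for set structures. Formulae without constants, and proofs, are coded by natural numbers. We assume that the code of a proof exceeds the codes of the formulae that occur in it.

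Two choices of $\LL'$ will be important. Let $\LL_{\mathsf P}$ have an extra symbol $\mathsf{Pow}(x,y)$, defined by $\forall z(z\in y\iff z\subseteq x)$. For $n\geq1$, let $\LL_n$ have an extra symbol $\mathsf{Sat}_n$, defined by the usual $\Sigma_n$ satisfaction predicate for $\Sigma_n$-formulae (see \cite[Section 2]{mck24}). We expand $\LL$-structures to these languages using these definitions.

\begin{lemma}\label{le:languages}
\begin{itemize}
\item[(I)] Let $\M\models\KP+\mathsf{Powerset}+\Delta_0^\PP\Coll$. Then $\M\models\KP(\LL_{\mathsf P})$, and the classes $\Pi_1(\LL_{\mathsf P})$ and $\Pi_1^\PP$ coincide up to equivalence in $\M$. An end extension of $\M$ is an end extension in $\LL_{\mathsf P}$ if and only if it is powerset-preserving.
\item[(II)] Let $n\geq1$ and $\M\models\KP+\Pi_n\Coll$. Then $\M\models\KP(\LL_n)$, and the classes $\Pi_1(\LL_n)$ and $\Pi_{n+1}$ coincide up to equivalence in $\M$. An end extension of $\M$ satisfying $\KP$ is an end extension in $\LL_n$ if and only if it is $\Sigma_n$-elementary.
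\end{itemize}
\end{lemma}

\begin{proof}
(I) The definition of $\mathsf{Pow}$ is equivalent to a $\Delta_0^\PP$-formula. Conversely, if $t$ is transitive and contains the parameters of a $\Delta_0^\PP$-formula, then all quantifiers of the formula can be restricted to $\PP(t)$. So $\Delta_0^\PP$-formulae are $\Delta_1(\LL_{\mathsf P})$, and $\Delta_0^\PP\Sep$ holds. An end extension preserves the true instances of $\mathsf{Pow}$ exactly when it adds no subsets to old sets, and then it preserves all $\Delta_0^\PP$-formulae.

(II) The theory $\KP+\Pi_n\Coll$ proves $\Sigma_{n+1}\Coll$, $\Delta_{n+1}\Sep$ and the closure of $\Sigma_{n+1}$ and $\Pi_{n+1}$ under bounded quantification (see \cite[Section 2]{mck24}). So $\Delta_0(\LL_n)$-formulae are $\Delta_{n+1}$. Conversely, a $\Sigma_n$-formula $\phi(\vec x)$ is equivalent in $\KP$ to the $\Delta_1(\LL_n)$-formula $\mathsf{Sat}_n(\ulcorner\phi\urcorner,\langle\vec x\rangle)$. The assertions follow.
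\end{proof}

For an infinite cardinal $\kappa$, let $H_{\leq\kappa}=\{x\mid|\mathsf{TC}(\{x\})|\leq\kappa\}$. We use the following results of Mathias \cite[3.14, 3.18, 6.12 and 6.15]{mat01}.

\begin{theorem}[Mathias]\label{th:mathias}
\begin{itemize}
\item[(I)] $\MOST$ is equivalent to $\mathsf{Mac}$ together with Axiom $\mathsf{H}$: for every $u$, some transitive set includes all transitive sets of size at most $|u|$. It proves that each $H_{\leq\kappa}$ is a set, and that every well-founded extensional relation is isomorphic to a transitive set.
\item[(II)] Over $\MOST$, every $\Sigma_1$-formula is $\Delta_1^\PP$, the classes $\Pi_2$ and $\Pi_1^\PP$ coincide, and $\Pi_1\Coll$ is equivalent to $\Delta_0^\PP\Coll$.
\end{itemize}
\end{theorem}

\begin{lemma}\label{le:mostext}
Let $\M\subseteq_e^\PP\N$ be distinct models of $\MOST$. Then the extension is $\Sigma_1$-elementary, $H_{\leq\kappa}^\M=H_{\leq\kappa}^\N$ for every infinite cardinal $\kappa$ of $\M$, and $M\subseteq(H_{\leq\lambda}^\N)^*$ for some cardinal $\lambda$ of $\N$. In particular, the extension is bounding.
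\end{lemma}

\begin{proof}
Elementarity follows from Theorem \ref{th:mathias}(II). As in \cite[Lemma 3.1]{ekm18}, an element of $H_{\leq\kappa}^\N$ is obtained by collapsing a well-founded extensional relation on a subset of $\kappa$. This relation lies in $M$, and its collapse in $\M$ is also its collapse in $\N$. So the two models have the same $H_{\leq\kappa}$. If $x\in N\setminus M$, then $\lambda=|\mathsf{TC}(\{x\})|^\N$ must therefore exceed every cardinal of $\M$.
\end{proof}

Let $j$ be a nontrivial automorphism of a model $\N$ of $\MOST$ that fixes every natural number of $\N$. Then $\I_{\mathsf{fix}}(j)$ is the substructure of $\N$ consisting of those $x$ such that $j$ fixes every element of $\mathsf{TC}^\N(\{x\})$. The class $\C$ consists of the isomorphic copies of these structures. We use the following from \cite[Lemma 3.3, Theorem 3.4 and Section 4]{ekm18}.

\begin{theorem}[Enayat, Kaufmann and McKenzie]\label{th:ekm}
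\begin{itemize}
\item[(I)] Every member of $\C$ satisfies $\MOST$ and has a topless powerset-preserving end extension satisfying $\MOST$.
\item[(II)] A model of $\MOST$ with such an extension satisfies $\Pi_1\Coll$.
\item[(III)] A model of $\MOST$ with a countable topless powerset-preserving end extension satisfying $\MOST+\Pi_1\Coll$ belongs to $\C$.
\end{itemize}
\end{theorem}

\section{Overspill}

An ordinal $\alpha$ of a model $\M$ of $\KP$ is \emph{standard} if the membership relation of $\M$ is well-founded on $\alpha^*$. Every nonstandard ordinal has a nonstandard element. If $\M$ is $\omega$-nonstandard, then its standard ordinals are just the standard natural numbers.

\begin{definition}
Let $\Gamma$ be a class of formulae and let $p\in M$. We say that $\M$ has \emph{$\Gamma$-overspill at $p$} if either all of its ordinals are standard, or every formula $\pi(x,p)$ with $\pi\in\Gamma$ that holds of all standard ordinals of $\M$ also holds of some nonstandard ordinal.
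\end{definition}

\begin{lemma}\label{le:sufficient}
Let $\M\models\KP(\LL')$. Each of the following implies that $\M$ has $\Pi_1(\LL')$-overspill at every $p\in M$:
\begin{itemize}
\item[(I)] $\M\models\Sigma_1(\LL')\Found$;
\item[(II)] the standard ordinals of $\M$ are $\Sigma_1(\LL')$-definable with parameters;
\item[(III)] $\M$ is recursively saturated.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $\pi(x,p)$ witnesses a failure of overspill. The nonstandard ordinals then form a nonempty $\Sigma_1(\LL')$-definable class with no least element, so (I) fails. If (II) held, the nonstandard elements of a nonstandard ordinal would form a set by $\Delta_1(\LL')\Sep$, contradicting \textsf{Set-Foundation}. If (III) held, some nonstandard natural number would satisfy $\pi(x,p)$.
\end{proof}

\begin{example}
Let $\N$ be a countable $\omega$-nonstandard model of $\mathsf{ZF}+\mathsf{V=L}$, and let $M$ be the union of the $(H_{\aleph_n}^\N)^*$ for standard $n$. Then $\M\models\MOST+\Pi_1\Coll$ \cite[Example 2.8]{me22}. In $\M$, the standard natural numbers are those $n$ for which there is an increasing sequence of $n$ infinite cardinals, and this is a $\Sigma_1^\PP$ condition. So $\M$ has $\Pi_1^\PP$-overspill at every parameter. However, $\M$ is not recursively saturated, and it fails $\Sigma_1^\PP\Found$: for nonstandard $c$, the class of all $c-n$ with $n$ standard has no least element.
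\end{example}

All of our negative results rest on the next observation.

\begin{lemma}\label{le:obstruction}
Let $\N$ be a bounding end extension of $\M$, where both satisfy $\KP(\LL')$. Let $\gamma$ be a nonstandard ordinal of $\M$, let $p\in M$, and let $\sigma(x,v)$ be a $\Sigma_1(\LL')$-formula such that $\M\models\sigma(\alpha,p)$ for all nonstandard $\alpha\in\gamma^*$. Then $\N\models\sigma(\alpha,p)$ for some standard $\alpha\in\gamma^*$.
\end{lemma}

\begin{proof}
Write $\sigma$ as $\exists z\,\delta(z,x,v)$ with $\delta\in\Delta_0(\LL')$, and let $M\subseteq d^*$. In $\N$, the set $\{\alpha\in\gamma\mid(\exists z\in d)\delta(z,\alpha,p)\}$ contains every nonstandard element of $\gamma$. Its least element must be standard.
\end{proof}

\section{Obtaining end extensions from derivations}

Throughout this section, $S=S(v)$ is an r.e.\ set of $\LL'$-formulae with at most the variable $v$ free. By Craig's theorem we may assume that $S$ is primitive recursive, and we fix a primitive recursive definition of it. In a \emph{proof from $S$} the variable $v$ is treated as a constant.

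A \emph{statement} is an $\LL'$-sentence in which arbitrary sets may occur as constants. It is \emph{basic} if it is atomic, negated atomic, or of the form $a\subseteq b$. We write $\bot$ for the statement $\exists x(x\neq x)$. The following definition is made inside $\KP(\LL')$, relative to a parameter $p$.

\begin{definition}\label{df:derivation}
Let $D$ be a set of pairs $\langle\beta,\chi\rangle$, where $\beta$ is an ordinal and $\chi$ is a statement. A statement $\chi'$ \emph{occurs before $\beta$} if $\langle\beta',\chi'\rangle\in D$ for some $\beta'\in\beta$. We call $D$ a \emph{derivation} if every $\langle\beta,\chi\rangle\in D$ satisfies one of the following:
\begin{itemize}
\item[(D1)] $\chi$ is a true basic statement;
\item[(D2)] there is a proof from $S$, whose code belongs to $\beta$, of a constant-free formula
\[
\psi_1(v,\vec x)\land\dots\land\psi_k(v,\vec x)\Rightarrow\phi(v,\vec x)\qquad(k\geq0),
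\]
and there are sets $\vec a$ such that $\chi$ is $\phi(p,\vec a)$ and each $\psi_i(p,\vec a)$ occurs before $\beta$;
\item[(D3)] there is a constant-free formula $\phi(y,\vec x)$, whose code belongs to $\beta$, and there are sets $a,\vec a$ such that $\chi$ is $(\forall y\in a)\phi(y,\vec a)$ and $\phi(b,\vec a)$ occurs before $\beta$ for every $b\in a$.
\end{itemize}
We write $\vdash_\beta\chi$ if some derivation contains $\langle\beta',\chi\rangle$ for some $\beta'\leq\beta$, and $\vdash_\infty\chi$ if $\vdash_\beta\chi$ for some ordinal $\beta$.
\end{definition}

No recursion is involved in this definition. Being a derivation is a $\Sigma_1(\LL')$ property with parameter $p$, and so are $\vdash_\beta\chi$ and $\vdash_\infty\chi$. The union of a set of derivations is a derivation.

Now fix $\M\models\KP(\LL')$ and $p\in M$. The symbol $\vdash_\beta$ is interpreted in $\M$. By a \emph{sentence} or \emph{formula} we mean an actual one, with constants from $M$, which we identify with its code in $\M$.

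\begin{lemma}\label{le:sound}
If $\M\models S(p)$ and $\beta$ is a standard ordinal of $\M$, then $\nvdash_\beta\bot$.
\end{lemma}

\begin{proof}
Let $D$ be a derivation in $\M$. We show, by induction in the metatheory on the standard ordinal $\beta$, that if $\langle\beta,\chi\rangle\in D$, then $\chi$ is a sentence true in $\M$. This is clear for (D1). A natural number of $\M$ that belongs to $\beta$ is standard. So the proof in (D2) is an actual proof from $S$, and the formula in (D3) is an actual formula. In both cases $\chi$ is true by the induction hypothesis.
\end{proof}

Let $\I$ be the set of nonstandard ordinals of $\M$ if there are any, and let $\I=\{\infty\}$ otherwise. We put $\infty+1=\infty$. In both cases $\I$ is closed under successor, and
\begin{equation}\label{eq:room}
\text{for all }\beta\in\I\text{ and }k\in\omega\text{, there is }\beta'\in\I\text{ with }\beta'+k\leq\beta.
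\end{equation}

\begin{lemma}\label{le:closure}
Let $\beta\in\I$.
\begin{itemize}
\item[(I)] Suppose that the sentence $\chi$ is a logical consequence of $S(p)$, true basic sentences, and sentences $\chi_1,\dots,\chi_k$ such that $\vdash_\beta\chi_i$ for each $i$. Then $\vdash_{\beta+1}\chi$.
\item[(II)] If $\phi(y)$ is a formula, $a\in M$, and $\vdash_\beta\phi(b)$ for all $b\in a^*$, then $\vdash_{\beta+1}(\forall y\in a)\phi(y)$.
\end{itemize}
\end{lemma}

\begin{proof}
First let $\beta$ be a nonstandard ordinal, so that every standard code belongs to $\beta$. For (I), take a first-order proof of $\chi$ and replace its constants by variables. Form the union of derivations of the finitely many $\chi_i$ and basic sentences that are used, and add $\langle\beta+1,\chi\rangle$ by (D2). For (II), $\Sigma_1(\LL')\Coll$ and $\Delta_0(\LL')\Sep$ give a set of derivations in $\M$ that contains a witness to $\vdash_\beta\phi(b)$ for every $b\in a^*$. Form its union and apply (D3).

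If $\beta=\infty$, form the same unions and add the conclusion at an ordinal that exceeds the relevant code and all ordinals used in the union.
\end{proof}

\begin{theorem}\label{th:criterion}
Let $\M$ be a countable model of $\KP(\LL')$ and let $p\in M$.
\begin{itemize}
\item[(I)] If $\nvdash_\beta\bot$ for some $\beta\in\I$, then $\M$ has a countable topless bounding end extension that satisfies $S(p)$.
\item[(II)] If $\M$ has a bounding end extension that satisfies $\KP(\LL')+S(p)$, then $\nvdash_\beta\bot$ for some $\beta\in\I$.
\end{itemize}
\end{theorem}

\begin{proof}
(I) We use variables $y_0,y_1,\dots$ as Henkin constants. Consider pairs $(\theta,X)$, where $\theta$ is a formula whose free variables are among the $y_i$, and $X$ is a finite subset of $\omega$. For $u\in M$, let $[\theta,X]_u$ be the sentence
\[
\exists\vec y\,\Big(\theta\ \land\ u\subseteq y_0\ \land\ \bigwedge_{i\in X}y_i\notin u\Big),
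\]
where $\vec y$ lists all free variables of the formula in parentheses. The intention is that $y_0$ bounds $M$ and that $y_i$ is a new element for each $i\in X$. Note that $[\theta,X]_{u'}$ and $u\subseteq u'$ logically imply $[\theta,X]_u$.

Call $(\theta,X)$ a \emph{condition} if there is $\beta\in\I$ such that $\nvdash_\beta\neg[\theta,X]_u$ for all $u\in M$. The sentence $[y_0=y_0,\emptyset]_u$ is logically valid. So $(y_0=y_0,\emptyset)$ is a condition, by the hypothesis, Lemma \ref{le:closure}(I) and (\ref{eq:room}).

Let $(\theta,X)$ be a condition. We claim that it can be extended in each of the following ways. Here $j\notin X\cup\{0\}$ is any index such that $y_j$ does not occur in $\theta$ or in the other given data.
\begin{itemize}
\item[(1)] Given a formula $\eta(\vec y)$, either $(\theta\land\eta,X)$ or $(\theta\land\neg\eta,X)$ is a condition.
\item[(2)] Given a formula $\eta(x,\vec y)$, the pair $(\theta\land(\exists x\,\eta(x,\vec y)\Rightarrow\eta(y_j,\vec y)),X)$ is a condition.
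\item[(3)] Given $y_i$ and $a\in M$, either $(\theta\land y_i\notin a,X)$ is a condition, or $(\theta\land y_i=b,X)$ is a condition for some $b\in a^*$.
\item[(4)] Given $y_i$, either $(\theta\land y_j\in y_i,X\cup\{j\})$ is a condition, or $(\theta\land y_i\subseteq a,X)$ is a condition for some $a\in M$.
\end{itemize}
By (\ref{eq:room}), fix $\beta\in\I$ such that $\nvdash_{\beta+3}\neg[\theta,X]_u$ for all $u\in M$. In each case we show that a failure of the claim contradicts this choice.

If (1) fails, there are $u_1,u_2$ with $\vdash_\beta\neg[\theta\land\eta,X]_{u_1}$ and $\vdash_\beta\neg[\theta\land\neg\eta,X]_{u_2}$. Let $u=u_1\cup u_2$ in $\M$. Since $u_1\subseteq u$ and $u_2\subseteq u$ are true basic sentences, Lemma \ref{le:closure}(I) gives $\vdash_{\beta+1}\neg[\theta,X]_u$.

In (2), the sentence associated with the new pair and $u$ is logically equivalent to $[\theta,X]_u$, so Lemma \ref{le:closure}(I) applies again.

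If (3) fails, then $\vdash_\beta\neg[\theta\land y_i\notin a,X]_{u'}$ for some $u'$, and
\[
\M\models(\forall b\in a)\,\exists w\,\big(\vdash_\beta\neg[\theta\land y_i=b,X]_w\big).
\]
By $\Sigma_1(\LL')\Coll$, some $u\in M$ includes $u'$ and includes a suitable $w$ for every $b\in a^*$. Lemma \ref{le:closure} now gives, in turn,
\begin{gather*}
\vdash_{\beta+1}\neg[\theta\land y_i=b,X]_u\quad\text{for all }b\in a^*,\\
\vdash_{\beta+2}(\forall x\in a)\neg[\theta\land y_i=x,X]_u,\qquad\text{and}\qquad\vdash_{\beta+3}\neg[\theta,X]_u.
\end{gather*}

If (4) fails, first choose $a$ with $\vdash_\beta\neg[\theta\land y_j\in y_i,X\cup\{j\}]_a$, and then choose $u'$ with $\vdash_\beta\neg[\theta\land y_i\subseteq a,X]_{u'}$. Let $u=a\cup u'$ in $\M$. Either $y_i\subseteq a$ or $y_i$ has an element outside $a$. So $[\theta,X]_u$, together with $a\subseteq u$ and $u'\subseteq u$, implies one of the two sentences that have just been negated. Hence $\vdash_{\beta+1}\neg[\theta,X]_u$. This proves the claim.

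Since $M$ is countable, there is a sequence of conditions $(\theta_k,X_k)$, each obtained from its predecessor by one of (1)--(4), in which every instance of (1)--(4) is attended to. Let $\Theta$ consist of $S(p)$, the true basic sentences, all $\theta_k$, and the formulae
\[
a\in y_0\quad\text{and}\quad y_i\neq a\qquad\Big(a\in M,\ i\in\bigcup_kX_k\Big).
\]
Suppose that a finite subset of $\Theta$ is inconsistent. Take $k$ large enough, and let $u\in M$ have as members the finitely many $a$ from the displayed formulae in this subset. The sentences $a\in u$ are basic, so $\neg[\theta_k,X_k]_u$ follows from $S(p)$ and true basic sentences. By Lemma \ref{le:closure}(I) and (\ref{eq:room}), this contradicts the fact that $(\theta_k,X_k)$ is a condition. So $\Theta$ is consistent.

By (1) and (2), $\Theta$ has a model $\N$ in which every element is the value of some $y_i$. The basic sentences allow us to regard $\M$ as a substructure of $\N$, and (3) shows that $\M\subseteq_e\N$. The value of $y_0$ bounds $M$. It does not lie in $M$, since no element of $\M$ belongs to itself. Finally, let $c$ be the value of $y_i$ and suppose that $c^*\subseteq M$. The first alternative in (4) would give $c$ an element outside $M$, so $c^*\subseteq a^*$ for some $a\in M$. Thus $\N$ is topless.

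(II) Let $\N$ be such an extension and suppose that $\vdash_\beta\bot$ for all $\beta\in\I$. Then $\N$ satisfies $\vdash_\alpha\bot$ for some standard $\alpha$. This follows from the upward persistence of $\Sigma_1(\LL')$-formulae if $\I=\{\infty\}$, and from Lemma \ref{le:obstruction} otherwise. It contradicts Lemma \ref{le:sound} applied to $\N$.
\end{proof}

Note that $\M$ is not required to satisfy $S(p)$ in Theorem \ref{th:criterion}. We will exploit this in Section \ref{sec:aut}.

\section{End extension results}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
Let $\M$ be a countable model of $\KP(\LL')$ and let $p\in M$. The following are equivalent:
\begin{itemize}
\item[(I)] $\M$ has $\Pi_1(\LL')$-overspill at $p$;
\item[(II)] for every r.e.\ set $S(v)$ of $\LL'$-formulae with $\M\models S(p)$, there is a countable topless bounding end extension of $\M$ that satisfies $S(p)$;
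\item[(III)] for every $\LL'$-formula $\phi(v)$ with $\M\models\phi(p)$, there is a bounding end extension of $\M$ that satisfies $\KP(\LL')+\phi(p)$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (I) and let $\M\models S(p)$. The formula $\nvdash_\beta\bot$ is $\Pi_1(\LL')$ in $\beta$ and $p$, and by Lemma \ref{le:sound} it holds of every standard ordinal. If all ordinals of $\M$ are standard, then $\nvdash_\infty\bot$. Otherwise, overspill gives a nonstandard $\beta$ with $\nvdash_\beta\bot$. In both cases Theorem \ref{th:criterion}(I) yields (II).

Clearly (II) implies (III). Now suppose that (I) fails. Then $\M$ has a nonstandard ordinal, and some $\Pi_1(\LL')$-formula $\pi(x,p)$ holds of its standard ordinals and of no other ordinals. So $\M$ satisfies the formula $\phi(p)$ given by
\[
\text{for all ordinals }\alpha,\quad(\forall\beta\in\alpha)\pi(\beta,p)\Rightarrow\pi(\alpha,p).
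\]
Suppose that $\N\models\KP(\LL')+\phi(p)$ is a bounding end extension of $\M$. By induction in the metatheory, $\N\models\pi(\alpha,p)$ for every standard ordinal $\alpha$ of $\M$. This contradicts Lemma \ref{le:obstruction} applied to $\neg\pi$. So (III) fails.
\end{proof}

Theories without parameters correspond to the case $p=\emptyset$. Applying Theorem \ref{th:main} to $\LL_{\mathsf P}$ and $\LL_n$, with the definition of the new symbol added to $S$, and using Lemma \ref{le:languages}, we obtain:

\begin{corollary}\label{co:instances}
Let $\M$ be countable and let $p\in M$. Below, $S(v)$ ranges over the r.e.\ sets of $\LL$-formulae with $\M\models S(p)$.
\begin{itemize}
\item[(I)] Let $\M\models\KP+\mathsf{Powerset}+\Delta_0^\PP\Coll$. Then $\M$ has a bounding powerset-preserving end extension satisfying $S(p)$ for every $S$ if and only if $\M$ has $\Pi_1^\PP$-overspill at $p$.
\item[(II)] Let $n\geq1$ and $\M\models\KP+\Pi_n\Coll$. Then $\M$ has a bounding $\Sigma_n$-elementary end extension satisfying $S(p)$ for every $S$ if and only if $\M$ has $\Pi_{n+1}$-overspill at $p$.
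\end{itemize}
When overspill holds, the extensions can be chosen countable and topless. \qed
\end{corollary}

By Lemma \ref{le:sufficient}(I), part (I) contains Theorems 5.3 and 5.9 of \cite{me22},\footnote{The requirement that $S$ be r.e.\ is not repeated in the statement of \cite[Theorem 5.9]{me22}, but the proof uses it.} and part (II) contains the theorem of McKenzie quoted in the introduction. Theorem 5.7 of \cite{me22} also follows, because $\KP^\PP$ proves $\Sigma_1^\PP\Found$ \cite[Section 3]{me22} and powerset-preserving end extensions between models of $\KP^\PP$ are rank extensions \cite[Lemma 2.6]{me22}. Countability cannot be omitted: every countable model of $\mathsf{ZF}$ has an elementary extension of size $\aleph_1$ with no proper end extension satisfying $\mathsf{ZF}$ \cite[Theorem 5.18]{ena26}.

For models of $\MOST$ only the standard cut matters, and \textsf{Collection} is necessary as well.

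\begin{corollary}\label{co:most}
Let $\M$ be a countable model of $\MOST$ and let $p\in M$. The following are equivalent:
\begin{itemize}
\item[(I)] for every r.e.\ set $S(v)$ of $\LL$-formulae with $\M\models S(p)$, there is a countable topless powerset-preserving end extension of $\M$ that satisfies $S(p)$;
\item[(II)] $\M\models\Pi_1\Coll$, and either $\M$ is $\omega$-standard or the set of standard natural numbers is not $\Pi_2$-definable in $\M$ from $p$.
\end{itemize}
\end{corollary}

\begin{proof}
In (I) we may assume that $S$ includes $\MOST$. So (I) implies $\Pi_1\Coll$ by Theorem \ref{th:ekm}(II), and the extensions in (I) are bounding by Lemma \ref{le:mostext}. Every $\omega$-standard model of $\MOST+\Pi_1\Coll$ satisfies $\Sigma_1^\PP\Found$ \cite[Corollary 3.12]{me22}, and therefore has $\Pi_1^\PP$-overspill at $p$. In an $\omega$-nonstandard model, Theorem \ref{th:mathias}(II) shows that $\Pi_1^\PP$-overspill at $p$ fails exactly when the standard natural numbers are $\Pi_2$-definable from $p$. Now apply Corollary \ref{co:instances}(I).
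\end{proof}

\section{Models that cannot be extended}\label{sec:negative}

We now show that \textsf{Collection} alone never guarantees overspill. The idea is to build a tower of transitive sets, of nonstandard finite height, inside a structure that contains a proof that there is no such tower. Our model is the part of the tower that lies infinitely far below the top. In a bounding end extension, all but finitely many levels of such a tower would exist. The extension could then supply the remaining levels, and so refute the proof.

\begin{theorem}\label{th:negative}
Let $S$ be a consistent r.e.\ $\LL'$-theory that proves $\KP(\LL')$ and is axiomatised by $\Delta_0(\LL')\Coll$ together with a set of $\Pi_2(\LL')$-sentences. Then $S$ has a countable $\omega$-nonstandard model with no bounding end extension that satisfies $S$.
\end{theorem}

\begin{proof}
Let $\forall\vec x\,\exists\vec y\,\delta_i(\vec x,\vec y)$, for $i\in\omega$, be a primitive recursive enumeration of the $\Pi_2(\LL')$-consequences of $S$, where each $\delta_i$ is $\Delta_0(\LL')$. Let $x=\underline{k}$ be the usual $\Delta_0$-formula that defines the von Neumann numeral $k$. Write $\sigma(\underline{k})$ for $\exists x(x=\underline{k}\land\sigma(x))$.

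Given a formula $\sigma(x)$, a number $k$ and an $\LL'$-sentence $\theta$, let $\Up_k(\theta)$ be the conjunction of \textsf{Extensionality}, $\sigma(\underline{k+1})$ and
\[
\exists u\Big(u\text{ is nonempty and transitive}\ \land\ \theta^{(u)}\ \land\ \bigwedge_{i\leq k}(\forall\vec x\in u)\exists\vec y\,\delta_i(\vec x,\vec y)\Big),
\]
where $\theta^{(u)}$ is the relativisation of $\theta$ to $u$. Put $\Up^0(\theta)=\theta$ and $\Up^{k+1}(\theta)=\Up^k(\Up_k(\theta))$. The code of $\Up^k(\theta)$ is a primitive recursive function of $k$ and the codes of $\sigma$ and $\theta$. By the diagonal lemma, we may choose a $\Sigma_1(\LL')$-formula $\sigma(x)$ such that, provably in $\KP(\LL')$, $\sigma(k)$ holds if and only if
\begin{quote}
$k$ is a natural number, and there is an $\LL'$-sentence $\theta$ such that $\theta$ is true in the structure induced on some nonempty transitive set and $\neg\Up^k(\theta)$ is provable in first-order logic.
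\end{quote}

\medskip\noindent\textbf{Claim 1.} \emph{For every $k\in\omega$, $S\vdash\neg\sigma(\underline{k})$.}

\smallskip
For $k=0$ this is the soundness of first-order logic. It remains to show, for each fixed $k$, that $S\vdash\sigma(\underline{k+1})\Rightarrow\sigma(\underline{k})$. Work in $S$ and assume $\sigma(\underline{k+1})$. Let $\theta$ be a sentence as above, true in the transitive set $u$. By $\Delta_0(\LL')\Coll$ and $\mathsf{TCo}$, there is a transitive set $w$ that contains $u$, the number $k+1$, a witness for the $\Sigma_1(\LL')$-formula $\sigma$ at $k+1$, and, for every $i\leq k$ and $\vec x\in u$, some $\vec y$ with $\delta_i(\vec x,\vec y)$. Then $\Up_k(\theta)$ is true in $w$. Moreover, $\neg\Up^k(\Up_k(\theta))$ is provable, since it is the sentence $\neg\Up^{k+1}(\theta)$. So $\sigma(\underline{k})$ holds.

\medskip\noindent\textbf{Claim 2.} \emph{Let $\top$ be $\forall x(x=x)$. For every $m\in\omega$, the sentence $\Up^m(\top)$ has a model.}

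\smallskip
Otherwise $\neg\Up^m(\top)$ has a proof, and $S$ verifies this proof. Since $\top$ is true in $\{\emptyset\}$, we get $S\vdash\sigma(\underline{m})$. By Claim 1, this contradicts the consistency of $S$.

\medskip
For $m\geq1$, let $\K_m\models\Up^m(\top)$. This structure is extensional, so numerals in it are unique. Unwinding the sentence $\Up_0(\Up_1(\cdots\Up_{m-1}(\top)\cdots))$ gives subsets $K_m=W_0\supseteq W_1\supseteq\dots\supseteq W_m$, each transitive in $\K_m$, such that for all $k<m$:
\begin{itemize}
\item[(a)] $W_{k+1}=u^*$ for some $u\in W_k$;
\item[(b)] the numeral $k+1$ belongs to $W_k$ and satisfies $\sigma$ in the substructure $W_k$;
\item[(c)] if $i\leq k$ and $\vec x\in W_{k+1}$, then $\delta_i(\vec x,\vec y)$ holds for some $\vec y\in W_k$.
\end{itemize}
Expand $\K_m$ by a constant $c$ for the numeral $m$, and by the binary relation that holds between the numeral $k\leq m$ and the elements of $W_k$. By compactness, there is a countable structure $\K$ that satisfies every sentence true in all but finitely many of these expansions.

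In $\K$, the element $c$ satisfies the $\Delta_0$ definition of a natural number. The set $c^*$ is discretely ordered by membership and has the standard numerals as a proper initial segment. Every nonempty subset of $c^*$ that is definable in $\K$ has a greatest element. The sets $W_k$ form a decreasing chain of transitive subsets of $\K$. For all $k\in c^*$, clauses (a) and (b) hold, and (c) holds for standard $i$. Let $\M$ be the $\LL'$-substructure of $\K$ with underlying set
\[
M=\bigcup\{W_k\mid k\in c^*\text{ is nonstandard}\}.
\]
Then $\M\subseteq_e\K$, so $\Delta_0(\LL')$-formulae are absolute between them.

We check that $\M\models S$. A finite tuple from $M$ lies in $W_k$ for some nonstandard $k$, and $k-1$ is also nonstandard. So (c) shows that $\M\models\forall\vec x\,\exists\vec y\,\delta_i$ for every $i\in\omega$. For \textsf{Collection}, suppose that $\M\models(\forall x\in a)\exists y\,\delta(x,y)$, where $\delta$ is $\Delta_0(\LL')$ with parameters from $M$. The set
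\[
\{k\in c^*\mid\K\models(\forall x\in a)(\exists y\in W_k)\delta(x,y)\}
\]
is definable in $\K$. It contains every standard $k$, because $M\subseteq W_k$ for such $k$. So its greatest element $k$ is nonstandard. By (a), $W_k=u^*$ for some $u\in W_{k-1}\subseteq M$, and $u$ is the required bound.

Finally, (b) shows that $c$ belongs to $M$, so $c$ is a nonstandard natural number of $\M$. If $k\in c^*$ is nonstandard, then $\sigma(k)$ holds in $W_{k-1}$, and hence in $\M$. By Lemma \ref{le:obstruction}, a bounding end extension of $\M$ that satisfies $S$ would satisfy $\sigma(k)$ for some standard $k$. This contradicts Claim 1.
\end{proof}

\begin{corollary}\label{co:negn}
Let $n\geq1$, and let $T$ be an r.e.\ set of $\Pi_{n+2}$-sentences such that $S=\KP+\Pi_n\Coll+T$ is consistent. Then $S$ has a countable $\omega$-nonstandard model with no bounding $\Sigma_n$-elementary end extension that satisfies $S$.
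\end{corollary}

\begin{proof}
Let $S'$ be $S$ together with the definition of $\mathsf{Sat}_n$. Let $S''$ consist of $\Delta_0(\LL_n)\Coll$ and the $\Pi_2(\LL_n)$-consequences of $S'$. By Lemma \ref{le:languages}(II) and Theorem \ref{th:negative}, it suffices to show that $S''\vdash S'$.

Each prenex formula $\phi$ in $\Sigma_k\cup\Pi_k$, for $k\leq n$, is equivalent in $S'$ to a $\Sigma_1(\LL_n)$-formula $\phi^\exists$ and to a $\Pi_1(\LL_n)$-formula $\phi^\forall$. For $\phi\in\Delta_0$ take both to be $\phi$. The universal closures of
\[
\phi^\exists\iff\phi^\forall,\qquad(\exists y\,\psi)^\exists\iff\exists y\,\psi^\exists,\qquad(\forall y\,\psi)^\forall\iff\forall y\,\psi^\forall
\]
are logically equivalent to $\Pi_2(\LL_n)$-sentences, so they are provable in $S''$. By induction on the quantifier prefix, $S''$ proves that $\phi$, $\phi^\exists$ and $\phi^\forall$ are equivalent.

It follows that $S''$ proves the definition of $\mathsf{Sat}_n$ and every $\Pi_{n+2}$-consequence of $S$. These consequences include $T$, $\mathsf{TCo}$, \textsf{Set-Foundation} and the axioms of $\KP$ other than \textsf{Collection} and $\Pi_1\Found$. Next, $S''$ proves $\Sigma_1(\LL_n)\Coll$, and hence $\Pi_n\Coll$. Applying $\Pi_1\Coll$ to $\delta(x,y)\lor\forall z\neg\delta(x,z)$, for $\delta\in\Delta_0$, yields $\Sigma_1\Sep$. Together with $\mathsf{TCo}$ and \textsf{Set-Foundation}, this gives $\Pi_1\Found$.
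\end{proof}

\begin{corollary}\label{co:negmost}
Let $T$ be an r.e.\ set of $\Pi_3$-sentences such that $S=\MOST+\Pi_1\Coll+T$ is consistent. Then $S$ has a countable $\omega$-nonstandard model with no proper powerset-preserving end extension that satisfies $S$.
\end{corollary}

\begin{proof}
As we have just seen, $\KP+\Pi_1\Coll$ proves $\Sigma_1\Sep$. So $S$ is obtained from this theory by adding $T$ and the $\Pi_3$-sentences \textsf{Infinity}, \textsf{Powerset} and $\mathsf{AC}$. Apply Corollary \ref{co:negn} with $n=1$, and Lemma \ref{le:mostext}.
\end{proof}

For instance, if $\mathsf{ZFC}$ is consistent, then $T$ may consist of all its $\Pi_3$-consequences. The complexity bounds in these two corollaries are optimal, because $\Sigma_{n+1}\Found$ is a scheme of $\Pi_{n+3}$-sentences and implies $\Pi_{n+1}$-overspill.

\section{Initial segments fixed by automorphisms}\label{sec:aut}

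For membership in $\C$, a single instance of overspill is decisive. Say that $\beth_n(\kappa)$ \emph{exists} if there is a sequence of cardinals $\langle\kappa_i\mid i\leq n\rangle$ such that $\kappa_0=\kappa$ and, for all $i<n$, the set $\PP(\kappa_i)$ exists and has size $\kappa_{i+1}$.

\begin{definition}
Work in $\MOST$. For an infinite cardinal $\kappa$ and $n\in\omega$, let $\mathsf{E}(\kappa,n)$ say that there is a set structure $\A\models\ZFCm$ such that $\langle H_{\leq\kappa},\in\rangle\subseteq_e^\PP\A$ and $\A\models$ ``$\beth_n(\kappa)$ exists''. Let $\mathsf{E}(n)$ say that $\mathsf{E}(\kappa,n)$ holds for every infinite cardinal $\kappa$.
\end{definition}

The formula $\mathsf{E}(\kappa,n)$ is $\Sigma_1$ in the parameters $\kappa$, $n$ and $H_{\leq\kappa}$. The usual argument that each $H_{\leq\mu}$ satisfies $\ZFCm$ goes through in $\MOST$. Taking $\mu=\beth_n(\kappa)$ shows that $\MOST\vdash\mathsf{E}(n)$ for every standard $n$.

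\begin{lemma}\label{le:zfcminus}
Let $\M$ be a countable model of $\MOST+\Pi_1\Coll$, and let $c$ be a natural number of $\M$ with $\M\models\mathsf{E}(c)$. Then $\M$ has a countable topless powerset-preserving end extension $\K\models\ZFCm$ with an infinite cardinal $\lambda$ such that, in $\K$, $\beth_c(\lambda)$ exists and $|\mathsf{TC}(\{x\})|\leq\lambda$ for every $x\in M$.
\end{lemma}

\begin{proof}
Let $\LL'$ be $\LL_{\mathsf P}$ with an additional unary predicate $\mathsf{O}$, interpreted in $\M$ by the whole of $M$. Then $\M\models\KP(\LL')$. Let $S(v)$, with its natural primitive recursive definition, consist of the $\LL$-theory $\ZFCm$, the definition of $\mathsf{Pow}$, and the formula
\begin{quote}
there is an infinite cardinal $\lambda$ such that $\beth_v(\lambda)$ exists and $|\mathsf{TC}(\{x\})|\leq\lambda$ for all $x$ with $\mathsf{O}(x)$.
\end{quote}
By Theorem \ref{th:criterion}(I) with $p=c$, it suffices to show that $\nvdash_\infty\bot$.

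Work inside $\M$ and let $D$ be a derivation. Choose an infinite cardinal $\kappa$ with $D\in H_{\leq\kappa}$, and let $\A$ witness $\mathsf{E}(\kappa,c)$. Expand $\A$ by interpreting $\mathsf{Pow}$ according to its definition and $\mathsf{O}$ by $H_{\leq\kappa}$. Then $\A\models S(c)$, with $\lambda=\kappa$. Every constant occurring in $D$ belongs to $H_{\leq\kappa}$. Since $\A$ is a powerset-preserving end extension of $H_{\leq\kappa}$, statements justified by (D1) are true in $\A$, and (D3) preserves truth in $\A$. So does (D2), by the soundness of first-order logic.

Therefore the set of $\beta$ such that some $\langle\beta,\chi\rangle\in D$ has $\chi$ false in $\A$ has no least element, and so is empty. In particular, $\bot$ does not occur in $D$.
\end{proof}

\begin{theorem}\label{th:C}
Let $\M$ be a countable model of $\MOST$. The following are equivalent:
\begin{itemize}
\item[(I)] $\M$ has a countable topless powerset-preserving end extension that satisfies $\MOST+\Pi_1\Coll$;
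\item[(II)] $\M\in\C$;
\item[(III)] $\M\models\Pi_1\Coll$, and $\M$ has a proper powerset-preserving end extension that satisfies $\MOST$;
\item[(IV)] $\M\models\Pi_1\Coll$, and either $\M$ is $\omega$-standard or $\M\models\mathsf{E}(c)$ for some nonstandard natural number $c$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{th:ekm} shows that (I) implies (II) and that (II) implies (III).

Assume (III), let $\N$ be the extension, and suppose that $\M$ is $\omega$-nonstandard. By Lemma \ref{le:mostext}, choose $\lambda$ with $M\subseteq(H_{\leq\lambda}^\N)^*$. In $\N$, the class $\{n\in\omega\mid\mathsf{E}(\lambda,n)\}$ is a set by $\Sigma_1\Sep$. It contains every standard number, and hence also a nonstandard $c\in(\omega^\M)^*$.

Let $\kappa$ be an infinite cardinal of $\M$. In $\N$, a witness to $\mathsf{E}(\lambda,c)$ is also a witness to $\mathsf{E}(\kappa,c)$, since $H_{\leq\kappa}\subseteq_e^\PP H_{\leq\lambda}$ and $\ZFCm$ proves that $\beth_c(\kappa)$ exists whenever $\kappa\leq\lambda$ and $\beth_c(\lambda)$ exists. By Lemma \ref{le:mostext}, the two models have the same $H_{\leq\kappa}$ and the extension is $\Sigma_1$-elementary. So $\M\models\mathsf{E}(\kappa,c)$, and (IV) holds.

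Assume (IV). If $\M$ is $\omega$-standard, then (I) follows from Corollary \ref{co:most}. Otherwise, apply Lemma \ref{le:zfcminus} to a nonstandard $c$ to obtain $\K$ and $\lambda$. In $\K$, let $H_i=H_{\leq\beth_i(\lambda)}$ for $i<c$. These are sets, and $H_i\in H_{i+1}$ whenever $i+1<c$. Let $\N$ be the substructure of $\K$ whose underlying set is the union of the $H_i^*$ for standard $i$. Then $\M\subseteq_e^\PP\N\subseteq_e^\PP\K$. The structure $\N$ satisfies $\mathsf{Mac}$, and the sets $H_i$ witness Axiom $\mathsf{H}$. So $\N\models\MOST$.

Suppose that $\N\models(\forall x\in a)\exists y\,\delta(x,y)$, where $\delta$ is $\Delta_0^\PP$. Then $\K\models(\forall x\in a)(\exists y\in H_i)\delta(x,y)$ for every nonstandard $i<c$. The least $i$ with this property is therefore standard, and then $H_i\in N$. So $\N$ satisfies $\Delta_0^\PP\Coll$, and hence $\Pi_1\Coll$. Finally, $M\subseteq H_0^*$, so $M\neq N$, and $\N$ is a topless extension of $\M$ because $\K$ is.
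\end{proof}

Combining Theorem \ref{th:C} with the case $T=\emptyset$ of Corollary \ref{co:negmost} answers \cite[Question 5.11]{me22} and \cite[Question 5.1]{ekm18}:

\begin{corollary}\label{co:answer}
There is a countable $\omega$-nonstandard model of $\MOST+\Pi_1\Coll$ that has no proper powerset-preserving end extension satisfying $\MOST$, and that does not belong to $\C$. \qed
\end{corollary}

The obstacle is \textsf{Powerset} in the extension. Since $\MOST\vdash\mathsf{E}(n)$ for each standard $n$, Lemma \ref{le:zfcminus} shows that \emph{every} countable model of $\MOST+\Pi_1\Coll$ has a topless powerset-preserving end extension satisfying $\ZFCm$, with any prescribed finite number of iterated powersets above the original model.

The models constructed in Section \ref{sec:negative} are all $\omega$-nonstandard. For models of $\MOST+\Pi_1\Coll$ this is unavoidable, by Corollary \ref{co:most}. We do not know whether it remains so without $\mathsf{AC}$.

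\begin{question}
Does every $\omega$-standard model of $\KP+\mathsf{Powerset}+\Delta_0^\PP\Coll$ have $\Pi_1^\PP$-overspill at every parameter?
\end{question}

\end{document}
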